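\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{General Epidemiological Models: Prediction Horizon and Emergence from a Single Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an epidemic in a closed population of size $N$, with a general infection point process and a time-dependent contact rate, and ask when the Kermack--McKendrick equation predicts its course. We prove that the prediction horizon is of order $(\log N)^2$. Under a moment of order $p>1$, the law of large numbers holds up to a small multiple of this time, uniformly over all contact rates and through any number of waves, provided the epidemic does not pass through a bottleneck. At a large multiple it fails for suitable contact rates without a bottleneck. We then start the epidemic from one case. For a supercritical time-dependent contact rate, the solutions of the equation on the whole line form a one-parameter family, and the epidemic follows the solution selected by the Seneta--Heyde limit of its branching phase. This needs no moment beyond $R_0<\infty$, and answers a question of Duchamps, Foutel-Rodier and Schertzer. Under seasonal forcing, the final size is a log-periodic function of the same random limit.
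\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General individual-based epidemic model}

We work with the model of Duchamps, Foutel-Rodier and Schertzer \cite{DFS}. A closed population has $N$ members. Once infected, an individual makes contacts at the ages of infection given by an independent copy of a simple point process $\cP$ on $(0,\infty)$. Each contact is aimed at a uniformly chosen member of the population. If it takes place at time $t$ and the target has never been infected, it transmits the disease with probability $c(t)$. The \emph{contact rate} $c\colon\RR\to[0,1]$ is a measurable function that accounts for seasons, behavior and public health measures. Throughout, we assume that the intensity of $\cP$ has a density $\tau$ and that the number $|\cP|$ of contacts has finite mean
\[
R_0=\EE|\cP|=\int_0^\infty\tau(a)\,da .
\]
Let $Z^N(t)$ be the number of individuals infected up to time $t$.

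The deterministic counterpart of the model is the Kermack--McKendrick equation \cite{KM} for the incidence $b$ and the cumulative incidence $B$:
\begin{equation}\label{eq:KM}
b(t)=c(t)\bigl(1-B(t)\bigr)\int_0^\infty\tau(a)\,b(t-a)\,da,\qquad B(t)=\int_{-\infty}^t b(s)\,ds .
\end{equation}
In the \emph{standard initial condition}, each individual is infected at time $0$ independently with probability $I_0$, with an age of infection of density $g$. It corresponds to prescribing $b(-a)=I_0g(a)$ for $a>0$ and solving \eqref{eq:KM} for $t\ge0$. This problem has a unique solution, and $Z^N/N\to B$ on every fixed time interval \cite{DFS}.

An actual outbreak fits neither the initial condition nor the time frame of this theorem. It starts from a few cases, needs a time of order $\log N$ to become visible, and may then be driven through many waves by the contact rate. Our purpose is to remove both restrictions.

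We need one piece of notation to state the results. An \emph{environment} is a measurable function $\kappa\colon\RR\to[0,1]$. It defines a Crump--Mode--Jagers branching process, in which a contact at time $t$ creates a new case with probability $\kappa(t)$. We write $Z^\kappa(t)$ for its number of cases up to time $t$, and set
\[
K_\kappa f(s)=\int_0^\infty\tau(a)\kappa(s+a)f(s+a)\,da,\qquad m_\kappa(s,t)=\sum_{n\ge0}K_\kappa^n\one_{(-\infty,t]}(s).
\]
Thus $m_\kappa(s,t)$ is the expected progeny up to time $t$ of a case infected at time $s$, that case included.

\subsection{Law of large numbers on long time scales}

A law of large numbers cannot hold for all contact rates. A lockdown may leave only a handful of cases before it is lifted, and the rebound then depends on their individual fate. We exclude such \emph{bottlenecks} by bounding the expected progeny of a single case. No other assumption on $c$ is needed.

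\begin{theorem}\label{thm:horizon}
Assume that $\EE|\cP|^p<\infty$ for some $p>1$, and let $\delta>0$. There exist $\vartheta>0$ and $N_0$ such that the following holds for all $N\ge N_0$. Take any contact rate $c$, any standard initial condition with $I_0\le1/2$, and any $T\le\vartheta(\log N)^2$. Let $B$ solve \eqref{eq:KM}, put $\kappa=c(1-B)$, and suppose that
\begin{equation}\label{eq:nobottleneck}
\sup_{0\le s\le T}m_\kappa(s,T)\le N^{1-1/p-\delta}.
\end{equation}
Then
\[
\PP\Bigl(\sup_{0\le t\le T}\Bigl|\frac{Z^N(t)}N-B(t)\Bigr|>N^{-\delta/16}\Bigr)\le N^{-\delta/5}.
\]
\end{theorem}

Condition \eqref{eq:nobottleneck} holds for large $N$ if the predicted number of cases per unit time, $Nb(t)$, stays above $N^{1/p+2\delta}$ on $[0,T]$; see Lemma~\ref{lem:incidence}. When $|\cP|$ has all moments, as in the Markovian SIR and SEIR models, any positive power of $N$ is therefore enough.

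\begin{remark}
The proof is a coupling. With the same probability, the tree of infections up to time $T$ differs from that of the branching process in the deterministic environment $\kappa$ by at most $2N^{1-\delta/16}$ individuals. Ages, compartments and chains of infectors therefore have the same empirical distribution in the two trees, up to this error.
\end{remark}

The order $(\log N)^2$ is optimal, even if the incidence never becomes polynomially small.

\begin{theorem}\label{thm:sharp}
Assume that $R_0>1$ and that $\int_0^\infty e^{\eps a}\tau(a)\,da<\infty$ for some $\eps>0$. There exist a standard initial condition with $I_0\le1/2$, constants $\vartheta',\chi>0$, contact rates $c_N\ge\chi$ and times $T_N\le\vartheta'(\log N)^2$ such that, for large $N$, the solution of \eqref{eq:KM} satisfies $b\ge(\log N)^{-4}$ on $[0,T_N]$ and
\[
\PP\Bigl(\Bigl|\frac{Z^N(T_N)}N-B(T_N)\Bigr|>\chi\Bigr)\ge\frac12-o(1).
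\]
\end{theorem}

\subsection{Emergence from a single case}

An epidemic started from one case should be described by an \emph{entire solution}: a function $b\ge0$ with $\int_\RR b\le1$ that satisfies \eqref{eq:KM} almost everywhere on $\RR$. When $c$ is constant and $cR_0>1$, the nonzero entire solution is unique up to translation \cite{Diekmann}, and the early randomness of the epidemic only produces a delay \cite{BR}. When $c$ varies, translation is no longer a symmetry. The authors of \cite{DFS} ask in their discussion for a description of the entire solutions in this case, and for the rule by which the epidemic selects one.

We say that $c$ is \emph{supercritical} if
\begin{equation}\tag{S}\label{eq:S}
\inf_{t\in\RR}c(t)>0\qquad\text{and}\qquad\inf_{s\in\RR}K_c^n1(s)>1\quad\text{for some }n\ge1 .
\end{equation}
Here $K_c^n1(s)$ is the expected size of the $n$-th generation of a case infected at time $s$, so subcritical seasons are allowed. For periodic $c$, the second condition says that the seasonal reproduction number of \cite{BGu} exceeds $1$. Under \eqref{eq:S}, Proposition~\ref{prop:linear} provides positive functions $h$ and $\cB$, with $h(0)=1$, such that
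\[
m_c(s,t)\sim h(s)\,\cB(t)\qquad\text{as }t-s\to\infty .
\]
They generalize $e^{-\alpha s}$ and a multiple of $e^{\alpha t}$, where $\alpha$ is the Malthusian parameter. Supercriticality is only required while the epidemic emerges; later interventions are arbitrary.

\begin{theorem}\label{thm:entire}
Let $c$ be supercritical, and consider \eqref{eq:KM} with any contact rate $\tilde c$ that coincides with $c$ on a half-line $(-\infty,t_*]$. For each $w\ge0$ there is exactly one entire solution $B_w$ such that $B_w(t)/\cB(t)\to w$ as $t\to-\infty$. There are no other entire solutions.
\end{theorem}

In the next theorem, the epidemic and the branching process $Z^c$ start from one case infected at time $0$, and are coupled as in Section~\ref{sec:model}.

\begin{theorem}\label{thm:single}
Let $c$ be supercritical. There is a continuous nondecreasing function $\cA$ such that $Z^c(t)/\cA(t)$ converges in probability to a finite random variable $W$. The branching process survives with positive probability, and $W>0$ almost surely on survival. If $\EE[|\cP|\log^+|\cP|]<\infty$, one can take $\cA=\cB$.

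Define $t_N$ by $\cA(t_N)=N$. Let the epidemic have any contact rate $c_N$ that coincides with $c$ on $(-\infty,t_N]$, and let $(B_w)$ be the entire solutions for $c_N$.
\begin{enumerate}
\item[(i)] For every $T>0$,
\[
\sup_{0\le t\le t_N+T}\Bigl|\frac{Z^N(t)}N-B_{W/\cB(t_N)}(t)\Bigr|\longrightarrow0\quad\text{in probability.}
\]
\item[(ii)] Assume that $\EE|\cP|^p<\infty$ for some $p>1$, take $\cA=\cB$, and fix $0<\delta<1-1/p$. There are $\vartheta>0$ and random variables $w_N$, with $Nw_N\to W$ in probability, such that
\[
\sup_{0\le t\le T_N}\Bigl|\frac{Z^N(t)}N-B_{w_N}(t)\Bigr|\longrightarrow0\quad\text{in probability,}
\]
where $T_N$ is the largest $T\in[t_N,\vartheta(\log N)^2]$ such that $Nb_{w_N}\ge N^{1/p+\delta}$ a.e.\ on $(t_N,T)$.
\end{enumerate}
\end{theorem}

Under the logarithmic moment condition, the solution selected in (i) is $B_{W/N}$. Part (ii) says that a single random number determines all subsequent waves, until a bottleneck or the time $\vartheta(\log N)^2$ is reached. With a varying contact rate, this number affects the size of the epidemic as well as its timing.

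\begin{corollary}[Final size under seasonal forcing]\label{cor:season}
Let $c$ be supercritical and periodic, and take $c_N=c$. The function $x\mapsto B_{e^x}(\infty)$ is continuous and periodic, and
\[
\frac{Z^N(\infty)}N-B_{W/\cB(t_N)}(\infty)\longrightarrow0\quad\text{in probability.}
\]
\end{corollary}

For the seasonal SIR differential equations, Baca\"er and Gomes \cite{BGo} found that the final size need not be monotone in the initial fraction of infectives. In the corollary, the role of that fraction is played by the random variable $W/\cB(t_N)$.

\subsection{A genealogical view of the horizon}

Here is a heuristic explanation of the exponent $2$. The incidence is a sum over transmission chains. An error $d(\cdot)$ in the fraction of susceptibles changes the weight of a chain by a relative amount of order $\sum_i d(s_i)$, where the $s_i$ are the infection times along the chain. A typical chain has a bounded number of links per unit time. The relative error $x$ of the incidence therefore behaves as if $x'\asymp d$, while $d'=-bx$.

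This is an oscillator with stiffness $b$, and $\int b\le1$ because nobody is infected twice. Over a time $T$ it can amplify errors by at most $\exp(C\int_0^T\sqrt b)\le\exp(C\sqrt T)$. A polynomially small error thus stays small for a time of order $(\log N)^2$. Conversely, a train of small waves can put the oscillator in resonance.

The same estimate drives Theorems~\ref{thm:entire} and~\ref{thm:single}. During the last $\ell$ units of time of the growth phase, all features of the initial state but one are forgotten at an exponential rate in $\ell$, which is faster than errors can grow.

\subsection{Link with literature}

\paragraph{Laws of large numbers.}
For Markovian epidemics, convergence on fixed time intervals is part of Kurtz's theory \cite[Chapter~11]{EK}. Non-Markovian models are treated in \cite{PP,FPP}, and general point processes with a time-dependent contact rate in \cite{DFS}. Arguments based on Gronwall's lemma reach at best a small multiple of $\log N$. Longer horizons are usually obtained from an attracting equilibrium, which is not available for an arbitrary contact rate. We are not aware of an earlier result identifying the scale $(\log N)^2$.

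\paragraph{Epidemics started from few cases.}
The closest result to Theorem~\ref{thm:single} is that of Barbour and Reinert \cite{BR}, for a constant contact rate, under second moment and regularity assumptions. Their proof explores the potential infectors of an individual backward in time, and uses that infection times are lengths of shortest paths. This property is lost when $c$ varies, since being infected earlier can make an individual transmit less. Random delays and random initial conditions for time-homogeneous Markov processes are studied in \cite{BHKK,BCK,BCHK}. We use the classical realization of an epidemic inside a branching process \cite{BD}, and recover monotonicity by enclosing the epidemic between two branching processes in deterministic environments.

\paragraph{Branching processes in varying environments.}
The limit theory of Crump--Mode--Jagers processes is due to Nerman \cite{Nerman}, with Seneta--Heyde norming in \cite{Cohn} and periodic environments in \cite{JN}. Seneta--Heyde norming for Galton--Watson processes in varying environments is treated in \cite{BDS}. The factorization of $m_c$ is a form of the weak ergodic theorem of demography \cite{Inaba}, and we prove it by a Doeblin argument, in the spirit of \cite{BCG}. Truncating offspring numbers at the scale of the population is also classical \cite{AH}. We give full proofs because we need constants that are uniform under truncation, with no regularity of $\tau$ or $c$.

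\subsection{Further discussion}

\paragraph{Meaning of the horizon.}
Theorems~\ref{thm:horizon} and~\ref{thm:sharp} determine the order of the horizon in the worst case over contact rates. We do not match the constants. Theorem~\ref{thm:sharp} shows that the Kermack--McKendrick prediction fails, but does not describe the law of the epidemic after that time.

\paragraph{Scope of the supercriticality assumption.}
The lower bound on $c$ in \eqref{eq:S} makes transmission chains mix. If $\tau$ is supported in $[0.9,1.1]$ and $c$ is the indicator of $([0,0.3]\cup[0.5,0.8])+\mathbb Z$, there are two families of chains that never communicate, each with its own amplitude. Environments with arbitrarily long subcritical periods are covered by Theorem~\ref{thm:horizon}, but not by \eqref{eq:S}.

\subsection{Outline}

Section~\ref{sec:model} couples the epidemic with branching processes. Section~\ref{sec:stability} contains the main stability estimate and the proof of Theorem~\ref{thm:horizon}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:resonance}. The linearized epidemic is studied in Section~\ref{sec:linear} and the entire solutions in Section~\ref{sec:entire}. Section~\ref{sec:branching} constructs $W$, and Section~\ref{sec:single} completes the proofs of Theorem~\ref{thm:single} and Corollary~\ref{cor:season}. The letter $C$ denotes constants that may change from line to line.

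\section{Description of the model}\label{sec:model}

\subsection{Coupling with branching processes}

We build all processes on one forest, rooted at the initial cases, whose other vertices are potential contacts. A vertex $v$ has a time $\sigma_v$, an independent uniform mark $U_v\in[0,1]$ and an independent copy $\cP_v$ of $\cP$. Its children have times $\sigma_v+a$, $a\in\cP_v$. Since $\tau$ is a density, all times are almost surely distinct. The epidemic is obtained by declaring, in chronological order, that $v$ is a case if its parent is a case and
\[
U_v\le c(\sigma_v)\bigl(1-Z^N(\sigma_v-)/N\bigr).
\]
Using the threshold $\kappa(\sigma_v)$ instead gives the branching process in environment $\kappa$. Its set of cases increases with $\kappa$.

A \emph{state} at time $s$ is a pair $(z,\mu)$, where $z\in[0,1]$ and $\mu$ is a finite measure on $(s,\infty)$. The state of the epidemic is $(Z^N(s)/N,\Pi_s/N)$, where $\Pi_s$ is the point measure of \emph{pending contacts}: the contact times after $s$ of the cases infected up to time $s$. The marks and subtrees of pending contacts are independent of the past, so all the processes can be restarted from this state. The state of a solution of \eqref{eq:KM} is
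\[
z=B(s),\qquad\mu_s(dr)=\one_{r>s}\int_{-\infty}^sb(y)\tau(r-y)\,dy\,dr,
\]
and its mass satisfies $|\mu_s|\le R_0B(s)$.

For a state $(z,\mu)$ at time $s$ and an environment $\kappa$, define
\[
\Phi_\kappa(t)=z+\int\kappa(r)\,m_\kappa(r,t)\,\mu(dr),\qquad t\ge s .
\]
For the state of the epidemic, this is the conditional mean of $Z^\kappa(t)/N$. A solution of \eqref{eq:KM} satisfies $B=\Phi_{c(1-B)}$, as one sees by iterating the equation. Integrating $b/(1-B)$ also gives
\begin{equation}\label{eq:Slower}
1-B(t)\ge(1-B(s))\,e^{-R_0},\qquad t\ge s .
\end{equation}

\subsection{Transmission chains}

Fix a state at time $0$ and a horizon $T$. A \emph{chain} is a sequence $0<s_1<\dots<s_n\le T$ with $n\ge1$. We give chains the weight
\[
\mathbf M_\kappa=\sum_{n\ge1}\kappa(s_1)\mu(ds_1)\prod_{i=2}^n\tau(s_i-s_{i-1})\kappa(s_i)\,ds_i .
\]
Then $\Phi_\kappa(t)=z+\mathbf M_\kappa(s_n\le t)$. Cutting a chain at each of its points shows that
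\begin{equation}\label{eq:Gamma}
\Gamma_\kappa:=\int_{(0,T]}m_\kappa(s,T)\,d\Phi_\kappa(s)=\int n\,d\mathbf M_\kappa .
\end{equation}
Write $\hat\tau(\rho)=\int_0^\infty e^{-\rho a}\tau(a)\,da$, which tends to $0$ as $\rho\to\infty$. For $\rho\ge0$,
\begin{equation}\label{eq:laplace}
\int_0^y\tau^{*j}(a)\,da\le e^{\rho y}\hat\tau(\rho)^j .
\end{equation}
In particular $m_\kappa(s,t)$ is bounded when $t-s$ is. Choose $y$ such that $\int(\tau-y)_+\le1/2$, and split $\tau$ at height $y$ in the equation $m_\kappa=\one_{s\le t}+K_\kappa m_\kappa$. This gives
\begin{equation}\label{eq:split}
\sup_{r\ge s}m_\kappa(r,t)\le C\Bigl(1+\int_s^\infty m_\kappa(r,t)\,dr\Bigr).
\end{equation}
We write $m^*_\kappa=\sup_{0\le s\le T}m_\kappa(s,T)$.

\begin{lemma}\label{lem:incidence}
Let $b$ solve \eqref{eq:KM} on $[0,T]$, where $T\ge1$, and let $\kappa=c(1-B)$. If $b\ge\beta>0$ a.e.\ on $[0,T]$, then $m_\kappa^*\le CT/\beta$, with $C$ depending only on $\tau$.
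\end{lemma}

\begin{proof}
By \eqref{eq:laplace} and $|\mu_0|\le R_0$, chains with more than $CT$ points contribute at most $1$ to \eqref{eq:Gamma} if $C$ is large. The total weight of chains is at most $1$. Hence $\beta\int_0^Tm_\kappa(s,T)\,ds\le\Gamma_\kappa\le CT+1$, and we conclude with \eqref{eq:split}.
\end{proof}

\subsection{Fluctuations of the branching processes}

For a case $v$ of the branching process and a function $f$, let $\xi_v[f]$ be the sum of $f(\sigma_{v'})$ over the cases $v'$ infected by $v$. Put $D_v[f]=\xi_v[f]-K_\kappa f(\sigma_v)$. This variable is centered given $\sigma_v$, and its randomness comes from $\cP_v$ and the marks of the children of $v$. Such variables are therefore orthogonal for distinct $v$ when they are square integrable. Let
\[
\bar R(M)=\EE\bigl[|\cP|;\,|\cP|>M\bigr].
\]

\begin{lemma}\label{lem:fluct}
Start the branching process in environment $\kappa$ from a state $(z,\Pi_0/N)$ of the epidemic. For $t\le T$ and $M\ge1$,
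\[
\EE\Bigl|\frac{Z^\kappa(t)}N-\Phi_\kappa(t)\Bigr|\le2\sqrt{Mm^*_\kappa\Gamma_\kappa/N}+2m_\kappa^*\bar R(M)\Phi_\kappa(T).
\]
\end{lemma}

\begin{proof}
Let $f=m_\kappa(\cdot,t)$. Sum the identity $f=\one_{(-\infty,t]}+K_\kappa f$ over the cases infected after time $0$. This gives
\begin{equation}\label{eq:doob}
Z^\kappa(t)-N\Phi_\kappa(t)=\sum_{r\in\Pi_0}\bigl(\one_{U_r\le\kappa(r)}-\kappa(r)\bigr)f(r)+\sum_{v:\,0<\sigma_v\le t}D_v[f].
\end{equation}
The first sum has variance at most $Nm_\kappa^*\Gamma_\kappa$. In the second, split $\xi_v[f]$ according to whether $|\cP_v|\le M$, and center both parts. Recall that $\xi_v[f]\le|\cP_v|m^*_\kappa$. The bounded parts are orthogonal, with total variance at most $Mm_\kappa^*\,\EE\sum_v\xi_v[f]\le NMm_\kappa^*\Gamma_\kappa$. The other parts have total $L^1$ norm at most $2m^*_\kappa\bar R(M)N\Phi_\kappa(T)$.
\end{proof}

\section{Stability of the Kermack--McKendrick equation}\label{sec:stability}

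The next proposition is the key estimate of the paper. It says that a curve which solves the fixed point equation $B=\Phi_{c(1-B)}$ up to an error $\eta$ predicts both the equation and the epidemic for a time of order $\log^2(1/\eta)$.

\begin{proposition}\label{prop:stability}
Fix $A\ge1$ and $\varsigma\in(0,1)$. There are $\vartheta_0,\eta_0,C>0$, depending only on $\tau$, $A$ and $\varsigma$, with the following property. Let $\eta\le\eta_0$ and $T\le\vartheta_0\log^2(1/\eta)$. Let $c$ be a contact rate, let $B\colon[0,T]\to[0,1-\varsigma]$ be continuous and nondecreasing, and put $\kappa=c(1-B)$. Let $(z,\mu)$ be a state at time $0$ such that
\begin{equation}\label{eq:hyp}
\sup_{[0,T]}|\Phi_\kappa-B|\le\eta,\qquad m_\kappa^*\le\eta^{-A},\qquad|\mu|\le\eta^{-A}.
\end{equation}
\begin{enumerate}
\item[(i)] Every continuous $\tilde B\colon[0,T]\to[0,1]$ with $\tilde B=\Phi_{c(1-\tilde B)}$ satisfies $\sup_{[0,T]}|\tilde B-B|\le\sqrt\eta$.
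\item[(ii)] If the epidemic is started from $(z,\mu)$, then for every $M\ge1$,
\[
\PP\Bigl(\sup_{[0,T]}|Z^N/N-B|>\sqrt\eta\Bigr)\le\frac C{\eta^2}\Bigl(\log(1/\eta)\sqrt{Mm_\kappa^*/N}+m_\kappa^*\bar R(M)\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We construct an envelope $\eps(t)$ such that an error $\eps$ in the fraction of susceptibles causes an error of at most $\eps/2$ in the mean number of cases. All estimates are for $\eta$ small enough.

\step{Step 1. The envelope.}
Choose $\rho\ge1$ such that $\hat\tau(\rho)\le e^{-256(A+3)/\varsigma}$, and set
\[
L=\log(1/\eta),\qquad\vartheta_0=\frac1{8\rho},\qquad\ell=\frac L\rho,\qquad j=\Bigl\lfloor\frac{\varsigma L}{128}\Bigr\rfloor .
\]
Define
\[
\eps(t)=\eta^{3/4}\exp\Bigl(\frac t\ell+\frac L8B(t)\Bigr),\qquad
\kappa^-=\kappa\Bigl(1-\frac\eps\varsigma\Bigr),\qquad\kappa^+=1\wedge\kappa\Bigl(1+\frac\eps\varsigma\Bigr).
\]
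Since $T/\ell\le L/8$, we have $\eta^{3/4}\le\eps\le\eta^{1/2}$. Since $c\le\kappa/\varsigma$, every $y\in[0,1]$ satisfies
\begin{equation}\label{eq:enclose}
|y-B(t)|\le\eps(t)\quad\Longrightarrow\quad\kappa^-(t)\le c(t)(1-y)\le\kappa^+(t).
\end{equation}

\step{Step 2. Atypical chains.}
Call a chain \emph{long} if $n>L^2$. By \eqref{eq:laplace} and $\rho T\le L^2/8$, in any environment $\kappa'$,
\begin{equation}\label{eq:long}
\int_{n>L^2}n\,d\mathbf M_{\kappa'}\le\eta^{-A}e^{\rho T}\sum_{n>L^2}n\,\hat\tau(\rho)^{n-1}\le\eta^2 .
\end{equation}
On the other chains $\sum_i\eps(s_i)\le L^2\sqrt\eta$, so that
\begin{equation}\label{eq:density}
\Bigl|\frac{d\mathbf M_{\kappa^\pm}}{d\mathbf M_\kappa}-1\Bigr|\le\frac2\varsigma\sum_{i=1}^n\eps(s_i)\le1 .
\end{equation}
Call a chain \emph{fast} if $s_{i+j}-s_i\le\ell$ for some $i$. Cut such a chain at $s_i$ and $s_{i+j}$. The initial pieces have total weight at most $\Phi_\kappa(T)\le2$, the middle piece is controlled by \eqref{eq:laplace}, and the final piece has weight at most $m^*_\kappa$. As $j\ge\varsigma L/256$,
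\[
\mathbf M_\kappa(\text{fast})\le2e^{\rho\ell}\hat\tau(\rho)^jm_\kappa^*\le2\eta^{-1}\eta^{A+3}\eta^{-A}=2\eta^2 .
\]

\step{Step 3. The error in the mean.}
A chain that is not fast has at most $j$ points in any interval of length $\ell$. Since $\eps(t)e^{-t/\ell}$ is nondecreasing, it satisfies
\[
\sum_{i=1}^n\eps(s_i)\le j\,\eps(s_n)\sum_{k\ge0}e^{-k}\le2j\,\eps(s_n).
\]
Together with Step 2 and $4j/\varsigma\le L/32$, this gives
\[
|\Phi_{\kappa^\pm}(t)-\Phi_\kappa(t)|\le\frac L{32}\int_{(0,t]}\eps\,d\Phi_\kappa+4\eta^2 .
\]
The form of $\eps$ yields $\int_0^t\eps\,dB\le8\eps(t)/L$. Integration by parts and \eqref{eq:hyp} show that replacing $dB$ by $d\Phi_\kappa$ costs at most $2\eta\eps(t)$. Hence the right-hand side is at most $(\frac14+\frac{\eta L}{16})\eps(t)+4\eta^2$, and
\begin{equation}\label{eq:half}
|\Phi_{\kappa^\pm}(t)-B(t)|\le\eps(t)/2,\qquad0\le t\le T .
\end{equation}

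\step{Step 4. Conclusion.}
For (i), note that $|\tilde B(0)-B(0)|\le\eta<\eps(0)$. Suppose that there is a first time $t$ at which $|\tilde B-B|=\eps$. By \eqref{eq:enclose}, $\Phi_{\kappa^-}(t)\le\tilde B(t)\le\Phi_{\kappa^+}(t)$, which contradicts \eqref{eq:half}.

For (ii), \eqref{eq:long} and \eqref{eq:half} give $\Gamma_{\kappa^\pm}\le3L^2$. The bounds \eqref{eq:long} and \eqref{eq:density}, applied to chains issued from one case, give $m^*_{\kappa^\pm}\le3m_\kappa^*$. Take a grid of at most $3/\eta$ times, including $0$ and $T$, between which $B+\eps$ increases by at most $\eta$. By Lemma~\ref{lem:fluct} and Markov's inequality, outside an event whose probability is bounded as in (ii), we have $|Z^{\kappa^\pm}/N-\Phi_{\kappa^\pm}|\le\eta$ at all grid points. Monotonicity in time and \eqref{eq:half} then give
\[
B-\eps<Z^{\kappa^-}/N\le Z^{\kappa^+}/N<B+\eps\quad\text{on }[0,T].
\]
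On this event, induction over the successive contact times, using \eqref{eq:enclose}, shows that every case of $Z^{\kappa^-}$ is a case of the epidemic, and that every case of the epidemic is a case of $Z^{\kappa^+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
We may assume $\delta<1$. Take $\eta=N^{-\delta/8}$, $A=8/\delta$, $M=N^{1/p}$ and, in view of \eqref{eq:Slower}, $\varsigma=e^{-R_0}/2$. Since $\bar R(M)\le M^{1-p}\EE|\cP|^p$, condition \eqref{eq:nobottleneck} gives
\[
\sqrt{Mm_\kappa^*/N}+m_\kappa^*\bar R(M)\le CN^{-\delta/2}.
\]
We check \eqref{eq:hyp} for the random initial state. The variable $\Phi_\kappa(t)$ is an average of $N$ independent copies of a nonnegative variable with mean $B(t)$, which is bounded by $m_\kappa^*(1+|\cP|)$. Truncating at $|\cP|=M$ as in Lemma~\ref{lem:fluct} gives $\EE|\Phi_\kappa(t)-B(t)|\le CN^{-\delta/2}$. Using a grid on which $B$ increases by steps of at most $\eta/2$, we find that $\sup|\Phi_\kappa-B|\le\eta$ outside an event of probability $CN^{-\delta/4}$. Moreover $\PP(|\mu|>\eta^{-A})\le R_0/N$. Proposition~\ref{prop:stability}(ii) now proves the theorem, with $\vartheta=\vartheta_0\delta^2/64$.
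\end{proof}

\section{A resonant contact rate}\label{sec:resonance}

In this section we prove Theorem~\ref{thm:sharp}. We construct two contact rates that differ by a factor $1-N^{-2}$, and whose solutions are macroscopically far apart at a time of order $(\log N)^2$.

\subsection{Prescribing the incidence}

Fix $\eps>0$ such that $\hat\tau(\eps)>1$ and $\hat\tau(-2\eps)<\infty$. Then fix $\beta\in(0,1/4]$ such that $(1-\beta)\hat\tau(\eps)\ge1$. Suppose that $\log b$ is $\eps$-Lipschitz on $\RR$ and that $B(T)\le\beta$. Write $S=1-B$. On $[0,T]$, the function $b$ solves \eqref{eq:KM} for the contact rate
\[
c=\frac b{S\,(\tau*b)}\in\bigl[1/\hat\tau(-\eps),1\bigr].
\]
We extend $c$ by $1$ outside $[0,T]$.

Let $(X_i)$ be the Markov chain that jumps from $t$ to $t-a$ with density $\tau(a)b(t-a)/(\tau*b)(t)$, and let $Q$ be its transition operator. This is the contact tracing chain of \cite{DFS}. Its jump density lies between constant multiples of $e^{-\eps a}\tau(a)$ and $e^{\eps a}\tau(a)$. So there is $C_1\ge1$, independent of $b$, such that the mean jump is at most $C_1$ and the expected number of visits to an interval $I$ is at most $C_1(1+|I|)$. Set
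\[
C_2=5C_1,\qquad\zeta=\frac1{8C_1},\qquad A=C_2\Bigl(2+\frac{C_2}\zeta\Bigr),\qquad C_3=3AC_2+2,\qquad\ell=\frac{24A}\beta\log N .
\]
Fix $q\in(0,\beta/4]$ such that $4C_1C_2q/(1-e^{-\eps})<\zeta$. For an integer $n\le3\log N$ to be chosen, let
\[
b(t)=\max\Bigl\{\ell^{-3}e^{\eps(t\wedge0)},\ \max_{0\le k\le n}\eps q_ke^{-\eps|t-k\ell|}\Bigr\},
\]
where $q_0=\beta/8$, $q_k=A/\ell$ for $0<k<n$, and $q_n=q$. We take $T_N=n\ell$.

For large $N$ we have $B(T_N)\le\beta$, and the restriction of $b$ to negative times is the standard initial condition $I_0=\beta/8$, $g(a)=\eps e^{-\eps a}$. Put $u_k=k\ell+\sqrt\ell$. Between the waves, on $[u_{k-1},k\ell-\sqrt\ell]$, we have $b=\ell^{-3}$. In particular $b$ and $c$ on $[0,u_{k-1}]$ do not depend on whether $n=k$ or $n>k$. We may therefore choose $n$ as the construction proceeds.

\subsection{Growth of a perturbation}

Let $\tilde c=c$ up to time $u_0$ and $\tilde c=(1-N^{-2})c$ afterwards, and let $\tilde b,\tilde B$ be the corresponding solution. Define
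\[
x=(1-N^{-2})\frac{\tilde b}b-1,\qquad d=(1-N^{-2})(1-\tilde B)-S .
\]
Then $x=-N^{-2}$ up to time $u_0$, and $d(u_0)=-N^{-2}S(u_0)$. After $u_0$, the function $x$ is continuous, and \eqref{eq:KM} gives
\begin{equation}\label{eq:xd}
x=Qx+\varpi\,d,\qquad d'=-bx,\qquad\text{where }\varpi=(1+Qx)/S .
\end{equation}
Let $y_k=\ell\,d(u_{k-1})$, and consider the property
\begin{equation}\label{eq:cone}
\sup_{t\le u_{k-1}}|x(t)|\le\zeta|y_k|\qquad\text{and}\qquad|y_k|\le\frac1{2C_2}.
\end{equation}
It holds for $k=1$ when $N$ is large. Let $v_k=u_k$ for $k<n$, and $v_n=n\ell$.

\begin{lemma}\label{lem:wave}
For large $N$, \eqref{eq:cone} implies that $|x|\le C_2|y_k|$ on $(-\infty,v_k]$ and that $x/y_k\ge1/C_2$ on $[k\ell-\sqrt\ell,v_k]$.
\end{lemma}

\begin{proof}
The bound $|x|\le C_2|y_k|$ holds just after $u_{k-1}$. Let $t\le v_k$ be such that it holds up to time $t$. Then $|x|\le1/2$ and $\varpi\in[1/2,2]$ up to time $t$. Let $\nu$ be the first index with $X_\nu\le u_{k-1}$. Iterating \eqref{eq:xd} gives
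\[
x(t)=\EE_t\,x(X_\nu)+\EE_t\sum_{i<\nu}\varpi(X_i)d(X_i).
\]
For $u_{k-1}\le r\le t$ we have $|d(r)-y_k/\ell|\le C_2|y_k|\Delta(r)$, where $\Delta(r)=B(r)-B(u_{k-1})$.

If $k<n$, then $\Delta(r)\le2\ell^{-2}+(2A/\ell)\one_{r\ge k\ell-\sqrt\ell}$, so that $\EE_t\sum_{i<\nu}\Delta(X_i)=o(1)$. If $k=n$, then $\Delta(r)\le2\ell^{-2}+qe^{-\eps(n\ell-r)}$, and this expectation is at most $o(1)+2C_1q/(1-e^{-\eps})$. By the choice of $q$, in both cases
\[
\Bigl|\frac{x(t)}{y_k}-\frac1\ell\,\EE_t\sum_{i<\nu}\varpi(X_i)\Bigr|\le2\zeta .
\]
Since $\EE_t\nu\le2C_1\ell$, we obtain $|x(t)|\le(4C_1+2\zeta)|y_k|<C_2|y_k|$. By continuity, the upper bound extends to $v_k$. Finally, the bound on the mean jump gives $\EE_t\nu\ge(t-u_{k-1})/C_1$. For $t\ge k\ell-\sqrt\ell$ it follows that $x(t)/y_k\ge(1-o(1))/(2C_1)-2\zeta\ge1/C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that \eqref{eq:cone} holds at an index $k<n$. The $k$-th wave has mass $(2+o(1))A/\ell$, and the trough before it has mass at most $\ell^{-2}$. Since $y_{k+1}=y_k-\ell\int_{u_{k-1}}^{u_k}bx$, Lemma~\ref{lem:wave} gives
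\[
\frac{C_2}\zeta=\frac A{C_2}-2\le\Bigl|\frac{y_{k+1}}{y_k}\Bigr|\le C_3 .
\]
So the first inequality of \eqref{eq:cone} holds at $k+1$. Choose for $n$ the first index such that $|y_n|\ge1/(2C_2C_3)$. Then \eqref{eq:cone} holds for all $k\le n$. Since $|y_1|\ge N^{-2}$ and $C_2/\zeta>e$, we do have $n\le3\log N$, and hence $T_N\le\vartheta'(\log N)^2$.

The last wave has mass $q+o(1)$ before time $T_N$. By Lemma~\ref{lem:wave},
\[
|\tilde B(T_N)-B(T_N)|\ge\frac{q|y_n|}{C_2}-o(1)\ge3\chi
\]
for a small constant $\chi>0$, which we also take below $1/(2\hat\tau(-\eps))$. Moreover $b$ and $\tilde b$ are at least $\ell^{-3}/2\ge(\log N)^{-4}$ on $[0,T_N]$.

The epidemics with contact rates $c$ and $\tilde c$ coincide unless the mark of some contact falls in an interval of length at most $N^{-2}$. The expected number of contacts is at most $NR_0$, so this has probability at most $R_0/N$. Their common value at time $T_N$, divided by $N$, cannot be within $\chi$ of both $B(T_N)$ and $\tilde B(T_N)$. One of the two contact rates therefore has the required property.
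\end{proof}

\section{The linearized epidemic}\label{sec:linear}

From now on $c$ is a fixed supercritical contact rate. Constants may depend on $c$ and on the law of $\cP$.

\subsection{Reproductive value}

We shall need estimates that survive the removal of large offspring numbers. Let $\tau_M$ be the intensity of $\cP\one_{|\cP|\le M}$. For a measurable function $M\colon\RR\to[q_*,\infty]$, the process \emph{pruned at level $M$} is the branching process in environment $c$ in which a case $v$ is childless if $|\cP_v|>M(\sigma_v)$. Its mean operator is
\[
Kf(s)=\int_0^\infty k(s,a)f(s+a)\,da,\qquad k(s,a)=c(s+a)\tau_{M(s)}(a).
\]
The choice $M\equiv\infty$ gives $K_c$. By \eqref{eq:S} there is $n_0$ with $K_c^{n_0}1\ge4$. We fix $q_*$ large enough that, for all levels $M$,
\[
K^{n_0}1\ge3\qquad\text{and}\qquad\tau_*(a)\le k(s,a)\le\tau(a),
\]
where $\tau_*\ge0$ is a fixed bounded function with compact support and positive integral.

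The function $\tau_*^{*2}$ is continuous and positive on some interval $(y,y')$. So $\tau_*^{*2j}$ is positive on $(jy,jy')$, and these intervals cover a half-line. Hence there is $L$ such that
\begin{equation}\label{eq:conv}
\text{for every }D\text{ there is }J\text{ with }\quad\inf_{[L,L+D+1]}\ \sum_{j=1}^J\tau_*^{*j}>0 .
\end{equation}
Let $G=\sum_{n\ge0}K^n$ and $m(s,t)=G\one_{(-\infty,t]}(s)$.

\begin{proposition}\label{prop:linear}
There are $\gamma,C>0$, independent of the level $M$, and positive functions $h$ and $\cB$, with $h(0)=1$ and $\cB$ continuous and nondecreasing, such that:
\begin{enumerate}
\item[(a)] $Kh=h$, $\ C^{-1}\le h\cB\le C$, and $C^{-1}e^{\gamma a}\le h(s)/h(s+a)\le Ce^{Ca}$ for $s\in\RR$, $a\ge0$.
\item[(b)] If $|\psi|\le\one_{(-\infty,t]}$, then $|G\psi|\le C\cB(t)h$, and there is a number $\langle\psi\rangle$, with $|\langle\psi\rangle|\le C\cB(t)$, such that
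\[
|G\psi(r)-\langle\psi\rangle h(r)|\le Ce^{-\gamma(t-s)}h(s)\cB(t)\qquad\text{for }s\le t\text{ and }r\ge s .
\]
For $\psi=\one_{(-\infty,t]}$ we have $\langle\psi\rangle=\cB(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. A Harnack inequality.}
Fix $t$, and let $f=m(\cdot,t)$ and $F(s)=1+\int_s^\infty f$. As in \eqref{eq:split}, $f\le CF$, and therefore $F(s)\le e^{Ca}F(s+a)$.

For a lower bound we use $f\ge K^jf$. Choose $D$ with $\int_D^\infty\tau^{*n_0}\le1$. Then $f(s)\ge2\inf_{(s,s+D]}f$. Since $f\ge1$ on $(-\infty,t]$, the infimum of $f$ over a window of length $D$ in this half-line at least doubles when the window is moved back by $D$. By \eqref{eq:conv}, $f\ge C^{-1}\int_r^{r+1}f$ on $[r-L-D,r-L]$. With $\gamma=(\log2)/D$ we deduce that
\[
\int_r^{r+1}f\le Ce^{-\gamma(r-s)}f(s)\quad(s\le r-L),\qquad1\le Ce^{-\gamma(t-s)}f(s)\quad(s\le t).
\]
Summing over $r$ gives $F(s+a)\le CF(s+a+L)\le Ce^{-\gamma a}f(s)$ when $s+a\le t$. In particular $f\asymp F$ on $(-\infty,t]$, and
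\[
C^{-1}e^{\gamma a}\le f(s)/f(s+a)\le Ce^{Ca},\qquad s+a\le t .
\]
The functions $m(\cdot,t)/m(0,t)$ are thus uniformly bounded on each half-line $[s,\infty)$ as $t\to\infty$. Take a weak-$*$ convergent subsequence. Since $m(s,t)=1+Km(s,t)$ for $s\le t$ and $m(0,t)\to\infty$, it converges pointwise. The limit $h$ satisfies $Kh=h$ and the bounds on ratios in (a).

\step{Step 2. The spine.}
Let $(X_n)$ be the increasing Markov chain that jumps from $s$ to $s+a$ with density $k(s,a)h(s+a)/h(s)$. We call it the \emph{spine}. It satisfies $K^nf(s)=h(s)\EE_s[(f/h)(X_n)]$. Its jump density lies between $C^{-1}\tau_*(a)$ and $Ce^{-\gamma a}\tau(a)$. By the lower bound, the expected number of visits to any unit interval is at most $C$. Let $\nu_s$ be the first index with $X_n>s$. The upper bound then gives
\begin{equation}\label{eq:overshoot}
\PP_y(X_{\nu_s}>s+x)\le Ce^{-\gamma x},\qquad y\le s .
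\end{equation}

\step{Step 3. Loss of memory.}
Let $|\psi|\le\one_{(-\infty,t]}$, and put $\varrho=h(t)\,G\psi/h$. Then $\varrho(y)=\EE_y\sum_n\phi(X_n)$, where $\phi=h(t)\psi/h$ satisfies $|\phi(r)|\le Ce^{-\gamma(t-r)}\one_{r\le t}$. Hence $|\varrho|\le C$. Let $\omega(s)$ be the oscillation of $\varrho$ on $(-\infty,s]$.

Start the spine at $y\le s$, and stop it at $\nu=\nu_s+J'$, where $J'$ is independent and uniform on $\{1,\dots,J\}$. By \eqref{eq:overshoot} and \eqref{eq:conv}, for a suitable $J$ the law of $X_\nu-s$ dominates $p_0$ times the uniform law on a fixed unit interval, where $p_0\in(0,1/2)$ does not depend on $y$ or $s$. This law also has a uniformly exponential tail. It follows that $\EE_y\sum_{n<\nu}|\phi(X_n)|\le Ce^{-\gamma_1(t-s)}$ for all small $\gamma_1>0$. Comparing two starting points and cancelling the common part of the two laws, we get
\[
\omega(s)\le Ce^{-\gamma_1(t-s)}+(1-p_0)\,\EE\,\omega(s+\Xi),
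\]
where $\Xi\ge0$ is a fixed random variable with an exponential moment. Choose $\gamma_1\le\gamma$ such that $(1-p_0)\EE e^{\gamma_1\Xi}<1$. As $\omega$ is bounded, iteration gives $\omega(s)\le Ce^{-\gamma_1(t-s)}$.

Thus $\langle\psi\rangle=\lim_{s\to-\infty}G\psi(s)/h(s)$ exists. Define $\cB(t)=\langle\one_{(-\infty,t]}\rangle$. It is nondecreasing, and it is continuous as a locally uniform limit of continuous functions. We have $\cB(t)\le C/h(t)$ because $\varrho$ is bounded. Conversely, by \eqref{eq:overshoot} the spine visits $[t-C,t]$ with probability at least $1/2$, so that $\cB(t)\ge C^{-1}/h(t)$. The estimate in (b) follows, with $\gamma_1$ in place of $\gamma$, because $h(r)e^{-\gamma_1(t-r)_+}\le Ch(s)e^{-\gamma_1(t-s)}$ for $r\ge s$. We rename $\gamma_1$ as $\gamma$.
\end{proof}

In particular $m(s,t)\asymp\cB(t)/\cB(s)$ for $s\le t$, and
\begin{equation}\label{eq:growth}
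C^{-1}e^{\gamma a}\le\cB(t+a)/\cB(t)\le Ce^{Ca},\qquad a\ge0 .
\end{equation}
From now on $h$ and $\cB$ refer to the unpruned process.

\subsection{Forgetting the initial state}

The \emph{reproductive value} of a state $(z,\mu)$ is
\[
V(\mu)=\int c(r)h(r)\,\mu(dr).
\]
We show that it is the only feature of an early state that matters later.

\begin{lemma}\label{lem:forget}
Let $s\le u$, $t\ge s$, $Y>0$ and $\bar m\ge1$. Let $\kappa$ be an environment such that $c(1-Y\cB)\le\kappa\le c$ on $[s,u]$, and such that $m_\kappa(r,t)\le\bar m$ for $r>u$. There is $F\in[0,C\bar m\cB(u)]$ such that every state at time $s$ with $z+|\mu|\le Y\cB(s)$ satisfies
\[
|\Phi_\kappa(t)-F\,V(\mu)|\le C\bar m\,Y\cB(u)\bigl(e^{-\gamma(u-s)}+Y\cB(u)\bigr).
\]
If $t=u$, we can take $\bar m=1$ and $F=\cB(t)$.
\end{lemma}

\begin{proof}
Let $f=m_\kappa(\cdot,t)$. On $[s,u]$ we have $f=\sum_nK_\kappa^n\psi$, where
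\[
\psi=\one_{(-\infty,u]}\bigl(\one_{(-\infty,t]}+K_\kappa(f\one_{(u,\infty)})\bigr),\qquad0\le\psi\le(1+R_0)\bar m .
\]
Replacing $c$ by $\kappa$ amounts to killing the spine at each point $X_i\le u$ with probability $1-\kappa(X_i)/c(X_i)\le Y\cB(X_i)$. A union bound over the killing index gives, for $r\in[s,u]$,
\[
|c(r)G\psi(r)-\kappa(r)f(r)|\le h(r)\,\EE_r\sum_{i:\,X_i\le u}Y\cB(X_i)\frac{G\psi(X_i)}{h(X_i)}\le C\bar m\,h(s)\,Y\cB(u)^2 .
\]
For $r>u$ we have $G\psi(r)=0$ and $f(r)\le\bar m\le C\bar me^{-\gamma(u-s)}h(s)\cB(u)$. Set $F=\langle\psi\rangle$. By Proposition~\ref{prop:linear}(b), for all $r\ge s$,
\[
|\kappa(r)f(r)-Fc(r)h(r)|\le C\bar m\,h(s)\cB(u)\bigl(e^{-\gamma(u-s)}+Y\cB(u)\bigr).
\]
Integrate against $\mu$, and use $h(s)|\mu|\le CY$ and $z\le CY\cB(u)e^{-\gamma(u-s)}$.
\end{proof}

\section{Entire solutions}\label{sec:entire}

In this section the contact rate $\tilde c$ coincides with $c$ up to time $t_*$. No constant depends on $t_*$ or on the later values of $\tilde c$. By \eqref{eq:Slower}, entire solutions satisfy $1-B\ge e^{-R_0}$.

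\begin{lemma}\label{lem:apriori}
For every entire solution there is $w\in[0,\infty)$ such that, for all $s\le t_*$,
\[
B(s)\le Cw\cB(s),\qquad|V(\mu_s)-w|\le Cw^2\cB(s),\qquad|B(s)-w\cB(s)|\le C\bigl(w\cB(s)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Write $V(s)=V(\mu_s)$, which is finite. For $s<s'\le t_*$, Fubini's theorem and $K_ch=h$ give
\[
V(s)-V(s')=\int_s^{s'}\bigl(c\,(\tau*b)-b\bigr)h=\int_s^{s'}\frac B{1-B}\,b\,h .
\]
Choose $a_1>0$ with $\int_{a_1}^\infty\tau_*>0$. Counting only the contacts made at ages above $a_1$ shows that $V(s)\ge C^{-1}\int_{s-a_1}^sbh$. Consequently
\[
V(s)\le V(s-a_1)\le\bigl(1+CB(s)\bigr)V(s),\qquad B(s)-B(s-a_1)\le CV(s)\cB(s).
\]
As $s\to-\infty$ we have $B(s)\to0$, so by the first relation $V$ grows subexponentially. By the second relation and \eqref{eq:growth}, $B$ then decays exponentially. Returning to the first relation, we see that $V(s)$ increases to a finite limit $w$. Summing the two relations along $s-a_1\mathbb N$ proves the first two claims. The third is Lemma~\ref{lem:forget} with $t=u$ and $Y=Cw$, when the starting time tends to $-\infty$.
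\end{proof}

We call $w$ the \emph{parameter} of the solution.

\begin{lemma}\label{lem:good}
Fix $Y_0,T\ge1$. For all sufficiently large $\ell$, the following holds with $s=t_*-\ell$. Let $B$ be an entire solution with parameter $w\le Y_0/\cB(t_*)$, and let $(z,\mu)$ be a state at time $s$ such that
\[
z+|\mu|\le Y_0\,\frac{\cB(s)}{\cB(t_*)},\qquad|V(\mu)-w|\,\cB(t_*)\le e^{-\gamma\ell/2}.
\]
Then the hypotheses of Proposition~\ref{prop:stability} hold on $[s,t_*+T]$, with $\eta=e^{-\gamma\ell/3}$ and with $A$ and $\varsigma$ independent of $\ell$.
\end{lemma}

\begin{proof}
Constants may now depend on $Y_0$ and $T$. Let $\kappa=\tilde c(1-B)$ and $u=t_*-\ell/2$. A case infected after $t_*$ has bounded expected progeny up to time $t_*+T$. Hence $m_\kappa(r,t_*+T)\le Cm_c(r,t_*)\le C\cB(t_*)/\cB(r)$ for $r\le t_*$.

We apply Lemma~\ref{lem:forget} with $\bar m=C\cB(t_*)/\cB(u)$ and $Y=C/\cB(t_*)$, both to $(z,\mu)$ and to the state of $B$. This is allowed by Lemma~\ref{lem:apriori}. Here $\bar mY\cB(u)\le C$, $Y\cB(u)\le Ce^{-\gamma\ell/2}$ and $F\le C\cB(t_*)$. The two reproductive values differ by at most $Ce^{-\gamma\ell/2}/\cB(t_*)$. Subtracting the two estimates gives
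\[
\sup_{[s,t_*+T]}|\Phi_\kappa-B|\le Ce^{-\gamma\ell/2}\le\eta .
\]
By \eqref{eq:growth}, $m_\kappa^*\le Ce^{C\ell}\le\eta^{-A}$ for a fixed $A$, and $|\mu|\le Y_0$. Finally, the length $\ell+T$ of the interval is smaller than $\vartheta_0(\gamma\ell/3)^2$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
By Lemma~\ref{lem:apriori}, every entire solution has a parameter $w=\lim_{-\infty}B/\cB$.

\step{Uniqueness.}
Let $B$ and $\tilde B$ have parameters $w,\tilde w\le Y_0/\cB(t_*)$, with $|w-\tilde w|\cB(t_*)\le\frac12e^{-\gamma\ell/2}$. For large $\ell$, the state of $\tilde B$ at time $t_*-\ell$ satisfies the conditions of Lemma~\ref{lem:good}, with $CY_0$ in place of $Y_0$. Before that time both solutions are $O(e^{-\gamma\ell})$. Proposition~\ref{prop:stability}(i) thus gives
\begin{equation}\label{eq:continuity}
\sup_{t\le t_*+T}|B(t)-\tilde B(t)|\le e^{-\gamma\ell/6}.
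\end{equation}
If $w=\tilde w$, we may let $\ell\to\infty$, and $B=\tilde B$. We also record that \eqref{eq:continuity} is a modulus of continuity in $w\cB(t_*)$, uniform in $t_*$ and $\tilde c$.

\step{Existence.}
Let $w>0$, and let $s$ be very negative. Prescribe a constant incidence on $[s-a_1,s]$ and none before, the constant being chosen so that $V(\mu_s)=w$. Then $z+|\mu_s|\le Cw\cB(s)$. Let $B^s$ be the solution of \eqref{eq:KM} from time $s$. Comparison with $\Phi_c$ gives $B^s\le Cw\cB$ up to time $t_*$. By Lemma~\ref{lem:forget},
\[
|B^s(t)-w\cB(t)|\le Cw\cB(t)\bigl(e^{-\gamma(t-s)}+w\cB(t)\bigr),\qquad s\le t\le t_* .
\]
By Helly's theorem, $B^s$ converges along a sequence $s\to-\infty$ to a nondecreasing function $B$, and $B/\cB\to w$ at $-\infty$. We can pass to the limit in the integrated form of \eqref{eq:KM}, which gives
\[
-\log(1-B(t))=\int_{-\infty}^t\Bigl(\int_y^t\tilde c(r)\tau(r-y)\,dr\Bigr)B(dy).
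\]
Indeed the inner integral is bounded, continuous in $y$ and zero at $y=t$, and the bound $B^s\le Cw\cB$ gives tightness at $-\infty$. The right-hand side is absolutely continuous in $t$. Differentiating, we recover \eqref{eq:KM}.
\end{proof}

\section{The branching phase}\label{sec:branching}

\subsection{Pruning at the scale of the population}

Write $m_M$ for the mean progeny of the process pruned at level $M$. Let $q_0\ge q_*$ be a large constant. For $s\ge0$, define a level $M_s$ and a function $\cA_s$ by
\[
\cA_s(t)=m_{M_s}(s,t),\qquad M_s(r)=q_0\,\cA_s\bigl(s+\lfloor r-s\rfloor\bigr)\quad(r\ge s),
\]
with $M_s=q_0$ before time $s$. The definition is recursive, since $\cA_s(s+j)$ depends only on the level on $[s,s+j)$. By Proposition~\ref{prop:linear}, $\cA_s$ and $M_s$ satisfy \eqref{eq:growth} on $[s,\infty)$, with constants independent of $s$ and $q_0$. We put $\cA=\cA_0$.

\begin{lemma}\label{lem:prune}
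If $q_0$ is large enough, the following holds.
\begin{enumerate}
\item[(i)] If $M_s\le M'\le\Theta M_s$ on $[s,t]$, then $m_{M'}(s,t)\le C\sqrt\Theta\,\cA_s(t)$.
\item[(ii)] For $q\ge1$, the ratio $m_{qM_0}(0,t)/\cA(t)$ converges to some $\theta_q\in[1,\infty)$. If $\EE[|\cP|\log^+|\cP|]<\infty$, then $\cB(t)/\cA(t)$ also converges to a positive finite limit.
\item[(iii)] For every $s\ge0$, $\liminf_{t\to\infty}\cA_s(t)/\cA(t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_0\le M\le M'$ be two levels, with kernels $k\le k'$. Let $h',\cB'$ be the functions associated with $M'$, and set
\[
\delta_j=\sup_{j\le r<j+1}\EE\bigl[|\cP|;\,M(r)<|\cP|\le M'(r)\bigr]\le\bar R(q_0).
\]
Run the spine of $k'$, and kill it during each jump with probability $1-k/k'$. The expected number of killings during jumps from $[j,j+1)$ is at most $C\delta_j$, whatever the point of entry. This is at most $1/2$ if $q_0$ is large. Hence
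\begin{equation}\label{eq:alive}
\PP_s(\text{alive at }\nu_t)\ge\exp\Bigl(-C\sum_{\lfloor s\rfloor\le j\le t}\delta_j\Bigr).
\end{equation}

(i) The product $h'(s)\PP_s(\text{alive at }\nu_t)$ is the expected sum of $h'$ over the cases of the $M$-pruned process that are infected after time $t$ by a case infected up to time $t$. It is therefore at most $Ch'(t)R_0m_M(s,t)$. Since $m_{M'}(s,t)\le Ch'(s)/h'(t)$, we get
\[
m_{M'}(s,t)\le C\exp\Bigl(C\sum_j\delta_j\Bigr)m_M(s,t).
\]
Now take $M=M_s$. We may assume that $M'=M_s$ outside $[s,t]$. By \eqref{eq:growth}, a given value of $|\cP|$ lies in $(M_s(r),\Theta M_s(r)]$ only for $r$ in an interval of length $C(1+\log\Theta)$. So
\begin{equation}\label{eq:sumdelta}
\sum_j\delta_j\le C(1+\log\Theta)\bar R(q_0),
\end{equation}
and (i) follows for large $q_0$.

(ii) Suppose that $\sum_{j\ge0}\delta_j<\infty$. We have
\[
m_M(0,t)=\EE_0\sum_n\frac{\one\{X_n\le t,\text{ alive at }n\}}{h'(X_n)}.
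\]
Fix an integer $u$. If killing is switched off after $\nu_u$, this quantity divided by $\cB'(t)$ tends to $\PP_0(\text{alive at }\nu_u)$, by Proposition~\ref{prop:linear}(b). Later killings change it by at most $C\cB'(t)\sum_{j\ge u}\delta_j$. So $m_M(0,t)/\cB'(t)$ tends to the probability of never being killed, which is positive by \eqref{eq:alive}.

Take $M=M_0$. For $M'=qM_0$, summability follows as in \eqref{eq:sumdelta}. For $M'=\infty$, we have $\sum_{j\ge0}\delta_j\le C\,\EE[|\cP|(1+\log^+|\cP|)]$.

(iii) Let $\Theta(t)=\sup_{[s,t]}(M_0\vee M_s)/M_s$. With constants depending on $s$, Proposition~\ref{prop:linear} and (i) give
\[
M_0(t)\le Cm_{M_0}(s,t)\le Cm_{M_0\vee M_s}(s,t)\le C\sqrt{\Theta(t)}\,M_s(t).
\]
Hence $\Theta\le1\vee C\sqrt\Theta$, and $\Theta$ is bounded.
\end{proof}

\subsection{The Seneta--Heyde limit}

\begin{proposition}\label{prop:SH}
The ratio $Z^c(t)/\cA(t)$ converges in probability to a finite random variable $W$. We have $\PP(W>0)>0$, and $W>0$ almost surely on survival.
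\end{proposition}

\begin{proof}
\textbf{Step 1. Pruned processes converge in $L^2$.}
Consider the process pruned at level $qM_s$ and started from one case at time $s$. We mark the associated objects with a dagger, and normalize by $h^\dagger(s)=1$, so that $\cB^\dagger(t)\sim m^\dagger(s,t)$. Group the cases according to $j=\lfloor\sigma_v-s\rfloor$. Proposition~\ref{prop:linear} and $m^\dagger(s,\cdot)\ge\cA_s$ give
\begin{equation}\label{eq:L2}
\EE\sum_vh^\dagger(\sigma_v)^2|\cP_v|^2\one_{|\cP_v|\le qM_s(\sigma_v)}\le C\sum_{j\ge0}\frac{\EE\bigl[|\cP|^2;\,|\cP|\le qq_0\cA_s(s+j)\bigr]}{\cA_s(s+j)}\le Cqq_0R_0 .
\end{equation}
In the last step we summed a geometric series inside the expectation, using \eqref{eq:growth}.

Let $H_t$ be the sum of $h^\dagger(\sigma_v)$ over the cases infected after time $t$ by a case infected up to time $t$. As in \eqref{eq:doob},
\[
H_t=1+\sum_{\sigma_v\le t}D_v[h^\dagger],\qquad Z^\dagger(t)=m^\dagger(s,t)+\sum_{\sigma_v\le t}D_v[m^\dagger(\cdot,t)].
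\]
By orthogonality and \eqref{eq:L2}, $H_t$ converges in $L^2$ to a limit $H$ with $\EE H=1$ and $\EE H^2\le Cq$. For $r\ge\sigma_v$ we have
\[
|m^\dagger(r,t)/\cB^\dagger(t)-h^\dagger(r)|\le Ch^\dagger(\sigma_v)e^{-\gamma(t-\sigma_v)}.
\]
So \eqref{eq:L2} and dominated convergence show that $Z^\dagger(t)/\cB^\dagger(t)\to H$ in $L^2$ as well.

\step{Step 2. Removing the pruning.}
Take $s=0$, and let $E_q$ be the event that no case is pruned at level $qM_0$. By Lemma~\ref{lem:prune}(i) and \eqref{eq:growth},
\[
\PP(E_q^c)\le C\sqrt q\sum_{j\ge0}\cA(j)\,\PP\bigl(|\cP|>qq_0\cA(j)\bigr)\le\frac{CR_0}{q_0\sqrt q}.
\]
On $E_q$ we have $Z^c=Z^\dagger$, and $Z^\dagger(t)/\cA(t)\to\theta_qH$. Letting $q\to\infty$ shows that $Z^c(t)/\cA(t)$ converges in probability, to a limit $W$ which equals $\theta_qH$ on $E_q$.

\step{Step 3. Positivity.}
For $q=1$, Step 1 gives $\PP(H>0)\ge(\EE H)^2/\EE H^2\ge p_1$, where $p_1>0$ does not depend on $s$. By Lemma~\ref{lem:prune}(iii), the progeny of a case infected at any time $s$ therefore makes $W$ positive with probability at least $p_1$. In particular $\PP(W>0)\ge p_1$. On survival, the conditional probability of $\{W>0\}$ given the first $n$ generations is at least $p_1$ for every $n$. L\'evy's zero--one law completes the proof.
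\end{proof}

\subsection{The state of the epidemic before saturation}

We now return to the epidemic started from one case, with a contact rate equal to $c$ up to time $t_N$. Until that time its cases are cases of $Z^c$.

\begin{lemma}\label{lem:early}
For fixed $x\ge0$, we have $\cA(t+x)/\cA(t)\sim\cB(t+x)/\cB(t)$ as $t\to\infty$. The variables $(Z^N(t)+|\Pi_t|)/\cA(t)$, for $N\ge1$ and $0\le t\le t_N$, are tight. If $t,N\to\infty$ with $\cA(t)/N\to0$, then
\[
\frac{\cB(t)}{\cA(t)}\,V(\Pi_t)\longrightarrow W\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Fix $q$, and use daggers for the process pruned at level $qM_0$. By Proposition~\ref{prop:linear}, for $r\ge t$ and large $\ell$,
\begin{align*}
\cB(t)h(r)&=\frac{m_c(t-\ell,t)\,m_c(r,t+\ell)}{m_c(t-\ell,t+\ell)}+O(e^{-\gamma\ell}),\\
\frac{\cB(t+x)}{\cB(t)}&=\frac{m_c(t-\ell,t+x)}{m_c(t-\ell,t)}\bigl(1+O(e^{-\gamma\ell})\bigr).
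\end{align*}
The same formulas hold with daggers. For fixed $\ell$, the values of $m_c$ and $m^\dagger$ that occur here differ by $o(1)$ as $t\to\infty$, uniformly in $r$, since the pruning level tends to infinity. Taking $q=1$ proves the first claim. For any $q$ we also obtain
\begin{equation}\label{eq:slow}
\sup_{r\ge t}|\cB(t)h(r)-\cB^\dagger(t)h^\dagger(r)|\longrightarrow0 .
\end{equation}

On $E_q$, the variable $Z^N(t)+|\Pi_t|$ is at most $Z^\dagger(t)+|\Pi^\dagger_t|$, whose mean is $O(\cA(t))$. This proves tightness. By \eqref{eq:slow} and $\cB^\dagger/\cA\to\theta_q$, it remains to show that $\int ch^\dagger\,d\Pi_t\to H$ on $E_q$.

First, $\int ch^\dagger\,d\Pi^\dagger_t$ is the average of $H_t$ over the marks of the pending contacts. The difference has variance at most $Ch^\dagger(t)^2\,\EE|\Pi_t^\dagger|\to0$. So $\int ch^\dagger\,d\Pi_t^\dagger\to H$.

Next let $\eps(r)=\sqrt{\cA(r)/N}$. Markov's inequality at integer times and \eqref{eq:growth} show that $Z^\dagger\le N\eps$ on $[0,t]$, outside an event of probability $O(\eps(t))$. When this inequality and $E_q$ hold, the epidemic contains, up to time $t$, the pruned process in environment $c(1-\eps)$. Its pending contacts $\Pi^-_t$ then satisfy $\Pi_t^-\le\Pi_t\le\Pi_t^\dagger$. Killing the spine at each point $X_n\le t$ with probability $\eps(X_n)$, we find
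\[
\EE\int ch^\dagger\,d(\Pi^\dagger_t-\Pi^-_t)\le\EE_0\sum_{n:\,X_n\le t}\eps(X_n)\le C\eps(t)\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Convergence of the epidemic started from one case}\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The statements on $W$ are Proposition~\ref{prop:SH} and Lemma~\ref{lem:prune}(ii). Under the logarithmic moment condition, replacing $\cA$ by $\cB$ multiplies $W$ by a constant and leaves Lemma~\ref{lem:early} unchanged. We apply Section~\ref{sec:entire} with $t_*=t_N$.

\step{Part (i).}
Let $s=t_N-\ell$. Let $(z,\mu)$ be the state of the epidemic at time $s$, and put $w=V(\mu)$. For fixed $\ell$, Lemma~\ref{lem:early} gives $\cA(s)/N\sim\cB(s)/\cB(t_N)$. The same lemma then has two consequences. First, $w\cB(t_N)\to W$ in probability as $N\to\infty$ and then $\ell\to\infty$. Second, for large $N$, the state and the solution $B_w$ satisfy the conditions of Lemma~\ref{lem:good} with probability as close to $1$ as we wish, for a constant $Y_0$ that does not depend on $\ell$.

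On this event, condition on the past up to time $s$, which determines $w$. Apply Proposition~\ref{prop:stability}(ii) with $M=\sqrt N$. For fixed $\ell$, both $\eta$ and the bound on $m_\kappa^*$ are independent of $N$, and $\bar R(\sqrt N)\to0$. So with conditional probability tending to $1$,
\[
\sup_{[s,t_N+T]}|Z^N/N-B_w|\le e^{-\gamma\ell/6}.
\]
Before time $s$ both terms are $O(e^{-\gamma\ell})$. Let $N\to\infty$ and then $\ell\to\infty$. By \eqref{eq:continuity} we may replace $w$ by $W/\cB(t_N)$.

\step{Part (ii).}
Define $s<u<t_N$ by $\cB(s)=N^{1/p+\delta/2}$ and $\cB(u)=N^{1/p+\delta}$. Let $(z,\mu)$ be the state at time $s$, and put $w_N=V(\mu)$. By Lemma~\ref{lem:early}, $Nw_N\to W$. On $\{W=0\}$ the branching process dies out. For large $N$ the epidemic is then over by time $s$, so that $w_N=0$ and there is nothing to prove. We may thus work on the event
\[
1/Y_0\le Nw_N\le Y_0,\qquad z+|\mu|\le Y_0\cB(s)/N,
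\]
for a large $Y_0$, on which constants may depend. Condition on the past up to time $s$, which determines $B=B_{w_N}$ and $T_N$. Let $\kappa=c_N(1-B)$.

Up to time $t_N$ we have $b\ge C^{-1}\tau_**b$. By \eqref{eq:conv}, for each $D$,
\[
b(t)\ge C_D^{-1}\bigl(B(t-L)-B(t-L-D)\bigr),\qquad t\le t_N .
\]
Take $D'\ge L$ large enough that $B(t-D')\ge w_N\cB(t-D')/2$ for $t\le t_N$. Then take $D$ large enough that $B(t-L-D)\le w_N\cB(t-D')/4$. Both choices are possible by Lemma~\ref{lem:apriori} and \eqref{eq:growth}. It follows that $Nb\ge C^{-1}\cB$ up to time $t_N$.

With the definition of $T_N$, this gives $Nb\ge C^{-1}\cB(s)$ on $[s,T_N]$ and $Nb\ge C^{-1}\cB(u)$ on $[u,T_N]$. By Lemma~\ref{lem:incidence}, for large $N$,
\[
\sup_{r\ge s}m_\kappa(r,T_N)\le N^{1-1/p-\delta/3},\qquad\sup_{r\ge u}m_\kappa(r,T_N)\le\bar m:=\frac{CN(\log N)^2}{\cB(u)}.
\]
Apply Lemma~\ref{lem:forget} with $Y=C/N$ to $(z,\mu)$ and to the state of $B$. Their reproductive values differ by at most $C\cB(s)/N^2$. Hence
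\[
\sup_{[s,T_N]}|\Phi_\kappa-B|\le C(\log N)^2\bigl(e^{-\gamma(u-s)}+N^{1/p+\delta-1}\bigr).
\]
By \eqref{eq:growth}, $u-s$ is at least a constant multiple of $\log N$. So for large $N$ the right-hand side is at most $\eta=N^{-\delta'}$, for some $\delta'\in(0,\delta/24]$ that does not depend on $Y_0$. Proposition~\ref{prop:stability}(ii) applies with $A=1/\delta'$, $M=N^{1/p}$ and $\vartheta=\vartheta_0\delta'^2$. It gives an error of at most $N^{-\delta'/2}$ on $[s,T_N]$, outside an event of probability $O(N^{-\delta/12}\log N)$. Before time $s$, both $Z^N/N$ and $B$ are $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:season}]
Let $\omega$ be the period. Since $m_c(s+\omega,t+\omega)=m_c(s,t)$, we have $\cB(t+\omega)=e^{\alpha\omega}\cB(t)$ for some $\alpha>0$. By Theorem~\ref{thm:entire}, $B_w(\cdot+\omega)=B_{e^{\alpha\omega}w}$. This gives the periodicity of the final size in $\log w$.

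We next show that the epidemic is strictly subcritical after its wave. The operator $K_c$ is positive and compact on continuous periodic functions. By the Krein--Rutman theorem it has a nonnegative eigenfunction $\phi$ for its spectral radius $R>1$, and $\phi>0$ by \eqref{eq:conv}. Let $w>0$ and $\lambda=\tau*b_w$. Then
\[
\int_\RR c\lambda\phi=\int_\RR b_w\,K_c\phi=R\int_\RR c\lambda\phi\,(1-B_w).
\]
As $B_w(t)<B_w(\infty)$ for almost every $t$ with $b_w(t)>0$, this forces $R(1-B_w(\infty))<1$.

If $\kappa\le yc$ and $yR<1$, comparison with $\phi$ gives $m_\kappa\le C/(1-yR)$. Hence, for large $T$ and any $D$,
\begin{equation}\label{eq:tail}
\begin{gathered}
B_w(\infty)-B_w(T)\le\frac{C|\mu_T|}{1-R(1-B_w(T))},\\
|\mu_T|\le\int_D^\infty\tau+R_0\bigl(B_w(T)-B_w(T-D)\bigr).
\end{gathered}
\end{equation}
The resulting bound is continuous in $w$ by \eqref{eq:continuity}, and it can be made arbitrarily small by choosing $D$ and then $T$. So $w\mapsto B_w(\infty)$ is continuous on $(0,\infty)$.

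Let $t_N'$ be the largest multiple of $\omega$ below $t_N$. Then $B_{W/\cB(t_N)}(t_N'+\cdot)=B_{\theta_NW}$, where the numbers $\theta_N$ stay in a compact subset of $(0,\infty)$. It suffices to argue along subsequences on which $\theta_N\to\theta$. By Theorem~\ref{thm:single}(i), $Z^N(t_N'+T)/N\to B_{\theta W}(T)$ for every $T$. The inequalities \eqref{eq:tail} also hold for the epidemic at time $t'_N+T$: the first in conditional expectation, when the denominator is positive, and the second in expectation. Let $N$, $T$ and $D$ tend to infinity in this order. We obtain $Z^N(\infty)/N\to B_{\theta W}(\infty)$ in probability on $\{W>0\}$. On $\{W=0\}$ the total number of cases stays bounded, and $B_0=0$.
\end{proof}

\end{document}
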